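\documentclass[12pt, reqno]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\U}{{\mathrm U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}

\begin{document}

\title[The Bott-Borel-Weil theorem for quantum supergroups]
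{A direct proof of the Bott-Borel-Weil theorem for the quantum
general linear supergroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~B.~Zhang showed that the quantum homogeneous supervector bundle
attached to a dual Kac module has Dolbeault cohomology in at most one
degree, where it is a dual Kac module over $\U_q(\gl_{m|n})$. A short
proof is given here, valid for every parabolic sub-superalgebra. A
single adjunction formula supplies the two vanishing statements that
Demazure's argument requires. The proof does not assume the
Bott-Borel-Weil theorem for ordinary quantum groups, and it uses no
spectral sequence and no Hopf structure.
\end{abstract}

\maketitle

\section{Introduction}
We work in the setting of Zhang's paper \cite{Z04}, where a module
over a parabolic sub-superalgebra of $\U_q(\gl_{m|n})$ is viewed as a
bundle on a quantum homogeneous superspace. The Dolbeault cohomology
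of the bundle is defined by deriving an induction functor. The main
results of that paper, \cite[Theorems 5.2 and 5.3]{Z04}, determine the
cohomology for irreducible modules when the Levi factor is even, and
for dual Kac modules when it is arbitrary. They are analogues of
Bott's theorem \cite{Bo} and of results of Penkov \cite{Pe} on Lie
supergroups.

The proof in \cite{Z04} is a reduction. Several induction and
forgetful functors are compared in order to pass to the even
subalgebra, where the quantum Bott-Borel-Weil theorem of Andersen,
Polo and Wen \cite{APW} is invoked. A spectral sequence then handles
general Levi factors. Much of the theory in \cite{APW} rests in turn on
specialization to algebraic groups in positive characteristic. For
other treatments of the even case and its vanishing theorems, see
\cite{PW, Do} on quantum $GL_n$, \cite{RH} for an approach through
crystal bases, and \cite{UGA} for the quantum form of Kostant's theorem.

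We shall prove Zhang's results, as Theorem \ref{general} and Corollary
\ref{irreducible}, without using any of these. Apart from elementary
homological algebra, we quote only the Poincar\'e-Birkhoff-Witt (PBW)
theorem with its commutation relations, and the textbook description
of finite dimensional $\U_q(\gl_r)$-modules.

The plan of the proof is Demazure's \cite{De}. The two exact sequences
in Lemma \ref{reflection} are his, and so is the idea of deducing the
vanishing for dominant weights from a bound on the cohomological
dimension. His method has been used for quantum groups in \cite{APW}
and for Lie superalgebras in \cite{Pe, Co}. It needs two inputs: the
cohomology must vanish above the number of even positive roots, and
certain modules supported on a root string must have no cohomology at
all. Our observation is that both follow at once from Proposition
\ref{key}, which expresses the multiplicities in the cohomology as
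$\Ext$ groups over an iterated skew polynomial ring. The first input
becomes Hilbert's syzygy theorem, and the second a calculation over a
polynomial ring in one variable. Both hold for induction to any
parabolic, so odd Levi factors need no separate treatment. Formulae of
this kind go back to Bott \cite{Bo}. The closest one known to us is in
Coulembier's work on Lie superalgebras \cite[Section 3]{Co}, where it
is combined with Kostant's theorem for the Levi factor.

Section \ref{Preliminaries} fixes the notation and states the results
we quote. Section \ref{Functors} sets up the induction functors and
identifies the dual Kac modules as induced modules. The cohomology is
computed in Section \ref{BBW}.

\section{Preliminaries}\label{Preliminaries}
Our conventions agree with those of \cite{Z04}. Theorems \ref{PBW} and
\ref{even} contain all the facts on quantum algebras that will be used
without proof.

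\subsection{Roots and weights of $\gl_{m|n}$}
Let $\fg=\gl_{m|n}$ and $\bI'=\{1,\dots,m+n-1\}$. The weight lattice
$\fh^*_\Z$ has an orthogonal basis $\epsilon_1,\dots,\epsilon_{m+n}$,
with $(\epsilon_a,\epsilon_a)=1$ for $a\le m$ and $-1$ for $a>m$. The
positive roots are the $\epsilon_a-\epsilon_b$ with $a<b$, and the
simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$, $i\in\bI'$. A
root is odd if it involves $\alpha_m$, and even otherwise. For
$\Theta\subseteq\bI'$, let $\Phi_\Theta^+$ be the set of positive roots
in the span of the $\alpha_i$, $i\in\Theta$.

For $i\ne m$ put
$\langle\lambda,\alpha_i^\vee\rangle=2(\lambda,\alpha_i)/(\alpha_i,\alpha_i)$.
The reflections $s_i$, $i\ne m$, generate the Weyl group
$W=S_m\times S_n$, whose length function is written $|w|$. Let $2\rho$
be the sum of the even positive roots minus the sum of the odd ones.
The latter sum is $W$-invariant, so
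$\langle\rho,\alpha_i^\vee\rangle=1$. Set
$w\cdot\lambda=w(\lambda+\rho)-\rho$. A weight $\lambda$ is
$\fg$-regular if no even root is orthogonal to $\lambda+\rho$.

\subsection{The quantum superalgebra and its subalgebras}
The ground field is $\kk=\C(q)$, and $[x]$ denotes the parity of $x$.
The superalgebra $U=\U_q(\fg)$ has generators $K_a^{\pm1}$
($1\le a\le m+n$) and $E_i,F_i$ ($i\in\bI'$), of which only $E_m$ and
$F_m$ are odd. The $K_a$ commute, and
\begin{gather*}
K_aE_iK_a^{-1}=q^{(\epsilon_a,\alpha_i)}E_i,\qquad
K_aF_iK_a^{-1}=q^{-(\epsilon_a,\alpha_i)}F_i,\\
E_iF_j-(-1)^{[E_i][F_j]}F_jE_i=
\delta_{ij}\frac{K_iK_{i+1}^{-1}-K_i^{-1}K_{i+1}}{q_i-q_i^{-1}},
\end{gather*}
where $q_i=q^{(\epsilon_i,\epsilon_i)}$. There are also Serre relations
among the $E_i$ and among the $F_i$, listed in \cite[(2.1)]{Z04}. They
enter only through the two theorems below.

Let $T$ be the subalgebra generated by the $K_a^{\pm1}$, and let
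$U_\Theta^+$ and $U_\Theta^-$ be generated by the $E_i$ and by the
$F_i$, $i\in\Theta$, respectively. By the relations above,
\[
U(\Theta_1,\Theta_2):=U^-_{\Theta_2}\,T\,U^+_{\Theta_1}
=U^+_{\Theta_1}\,T\,U^-_{\Theta_2}
\]
is a subalgebra for all $\Theta_1,\Theta_2\subseteq\bI'$. We call these
subalgebras {\em standard}. The Levi factor of $U(\Theta_1,\Theta_2)$
is $U(\Theta_1\cap\Theta_2,\Theta_1\cap\Theta_2)$.

\begin{theorem}[PBW theorem \cite{Z93, Ya}]\label{PBW}
The algebra $T$ is the Laurent polynomial algebra in the $K_a$, and
multiplication $U^-_{\bI'}\otimes T\otimes U^+_{\bI'}\to U$ is
bijective. There are root vectors $E_{\pm\beta}$ of weight $\pm\beta$
such that, for any $\Theta$ and any total order on $\Phi^+_\Theta$, a
basis of $U^\pm_\Theta$ is given by the ordered monomials in the
$E_{\pm\beta}$, $\beta\in\Phi^+_\Theta$, in which each odd root vector
occurs at most once.
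\end{theorem}

The freedom in the order comes from the commutation relations of the
root vectors (see also \cite[Section 4]{Ra}). If the roots of height
$t$ are given degree $t(m+n-t)$, then two root vectors of the same sign
commute up to a non-zero scalar and terms of lower degree.

From now on $\Theta$ is an {\em arbitrary} subset of $\bI'$. Put
$J=\Theta\setminus\{m\}$ and
\begin{gather*}
B=U(\emptyset,\bI'),\qquad P=U(\Theta,\bI'),\qquad L=U(\Theta,\Theta),\\
B_0=U(\emptyset,J),\qquad L_0=U(J,J),\\
L_{\le0}=U(J,\Theta),\qquad L_{\ge0}=U(\Theta,J).
\end{gather*}
Thus $P=\U_q(\fp)$ is a general parabolic containing the lower Borel
subalgebra $B$, and $L=\U_q(\fl)$ is its Levi factor. For $\Theta=\bI'$
we have $P=L=U$. Let $W_J$ be generated by the $s_i$, $i\in J$. Its
longest element has length $N:=|\Phi_J^+|$. A weight
$\lambda\in\fh^*_\Z$ is $\fl$-dominant if
$\langle\lambda,\alpha_i^\vee\rangle\ge0$ for all $i\in J$.

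All modules are $\Z_2$-graded. A {\em weight module} is a module
$V=\bigoplus_{\mu\in\fh^*_\Z}V_\mu$ in which $K_a$ acts on $V_\mu$ as
$q^{(\mu,\epsilon_a)}$. We write $\kk_\lambda$ for the even
one-dimensional $B$-module of weight $\lambda$. The algebra $L_0$ is a
tensor product of ordinary quantum algebras $\U_{q^{\pm1}}(\gl_r)$, for
which the following is standard.

\begin{theorem}\label{even}
\begin{enumerate}
\item \cite[Chapters 2 and 5]{Ja} Finite dimensional weight modules
over $L_0$ are semisimple. Up to parity, the simple ones are the even
modules $X(\lambda)$, $\lambda$ being $\fl$-dominant, where
$X(\lambda)$ is generated over $U_J^-$ by a vector of highest weight
$\lambda$. If $J=\{i\}$, then
$\dim X(\lambda)=\langle\lambda+\rho,\alpha_i^\vee\rangle$.
\item \cite{LS, Ri} The algebra $U_J^-$ is an iterated skew polynomial
ring in $N$ root vectors. That is, there is a chain
$\kk=A_0\subset\dots\subset A_N=U_J^-$ with
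$A_t=A_{t-1}[x_t;\sigma_t,\delta_t]$, where $x_t$ is a weight vector
and $\sigma_t$ is a weight preserving automorphism of $A_{t-1}$.
\end{enumerate}
\end{theorem}

Choose an additive map $h_\Theta:\fh^*_\Z\to\Z$ with
$h_\Theta(\alpha_i)=0$ for $i\in\Theta$ and $h_\Theta(\alpha_i)=1$
otherwise. It gives a $\Z$-grading to $U$ and to every weight module.
For $\Theta\subseteq\Theta'$, the algebra $U(\Theta,\Theta')$ lies in
degrees $\le0$, with $L$ in degree $0$. So an $L$-module can be
{\em inflated} to $U(\Theta,\Theta')$, the $F_j$ with $j\notin\Theta$
acting as zero.

For standard subalgebras $R\subseteq R'$ and an $R$-module $V$, let
$\Coind_R^{R'}V$ be spanned by the even and odd linear maps
$\zeta:R'\to V$ with $\zeta(rx)=(-1)^{[r][\zeta]}r\zeta(x)$ for
$r\in R$. It is an $R'$-module by
$(y\zeta)(x)=(-1)^{[y]([x]+[\zeta])}\zeta(xy)$.

\begin{definition}
Let $\lambda$ be $\fl$-dominant, and inflate $X(\lambda)$ to
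$L_{\le0}$. The dual Kac module is
$K_\lambda^{(\fl)}=\Coind_{L_{\le0}}^LX(\lambda)$. Its inflation to $P$
is denoted by $K_\lambda^{(\fp)}$.
\end{definition}

By Theorem \ref{PBW}, $L=\bigoplus_z L_{\le0}\,z$, where $z$ runs over
the finitely many ordered monomials in the odd root vectors of
$U_\Theta^+$. Hence $K_\lambda^{(\fl)}$ is a finite dimensional weight
module.

\section{Induction Functors}\label{Functors}
The categories and functors of this section are those of
\cite[Section 4]{Z04}. We prove the few properties that are needed.

\subsection{Categories of weight modules}
For a standard subalgebra $R$, let $\cC(R)$ be the abelian category of
weight modules over $R$ that are locally finite over the Levi factor of
$R$, with even homomorphisms as morphisms. The symbols $\Hom_R$ and
$\Ext_R$ refer to this category. In particular, $\cC(B_0)$ is the
category of all $U_J^-$-modules graded by $\fh^*_\Z\times\Z_2$. The next
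lemma is Hilbert's syzygy theorem for this category, with the usual
proof (cf.\ \cite[Section 7.5]{MR}).

\begin{lemma}\label{syzygy}
$\Ext^k_{B_0}(-,-)=0$ for $k>N$.
\end{lemma}
\begin{proof}
We show by induction that a graded $A_t$-module $M$ has projective
dimension at most $t$, the case $t=0$ being clear. Write $A=A_t$,
$A'=A_{t-1}$ and $x=x_t$, so that $A=\bigoplus_{j\ge0}x^jA'$ and
$xa=\sigma_t(a)x+\delta_t(a)$ for $a\in A'$. Let $M'$ be $M$ with
$a\in A'$ acting as $\sigma_t^{-1}(a)$, and with its weights shifted by
that of $x$. Then $u\otimes v\mapsto ux\otimes v-u\otimes xv$ defines
the first map in a sequence
\[
0\to A\otimes_{A'}M'\to A\otimes_{A'}M\to M\to0,
\]
which is exact, as one sees from leading terms in $x$. The functor
$A\otimes_{A'}-$ is exact and preserves projectives. So the first two
terms have projective dimension at most $t-1$, and the claim follows.
\end{proof}

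\subsection{Induction and dual Kac modules}
\begin{definition}
For standard subalgebras $R\subseteq R'$ and $V\in\cC(R)$, let
$\Ind_R^{R'}V$ be the sum of all submodules of $\Coind_R^{R'}V$ that
belong to $\cC(R')$.
\end{definition}

For $M\in\cC(R')$, evaluation at $1$ gives Frobenius reciprocity,
\begin{equation}\label{Frobenius}
\Hom_{R'}(M,\Ind_R^{R'}V)\cong\Hom_R(M,V).
\end{equation}
Its inverse sends $f$ to the map $\tilde f$ with
$\tilde f(v)(x)=(-1)^{[x][v]}f(xv)$; the image of $\tilde f$ is a
quotient of $M$, so it lies in $\Ind_R^{R'}V$. Thus induction is right
adjoint to the exact functor of restriction. It is therefore left
exact and transitive, and it preserves injectives. Since $\cC(T)$ is
semisimple, $\Ind_T^RV$ is injective for every $V\in\cC(R)$, and
\eqref{Frobenius} embeds $V$ in it. Hence $\cC(R)$ has enough
injectives.

\begin{lemma}\label{zero}
If $\lambda$ is $\fl$-dominant, then
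$\Ind_B^P\kk_\lambda\cong K_\lambda^{(\fp)}$.
\end{lemma}
\begin{proof}
For $\Theta_1\subseteq\Theta_2$, let $D(\Theta_1,\Theta_2)$ be obtained
by inducing $\kk_\lambda$ from $U(\emptyset,\Theta_2)$ to
$U(\Theta_1,\Theta_2)$. By Theorem \ref{PBW}, restriction of maps
identifies the corresponding coinduced module with the linear dual of
$U^+_{\Theta_1}$. As a $U(\Theta_1,\Theta_1)$-module it is thus
independent of $\Theta_2$. For $j\in\Theta_2\setminus\Theta_1$, the
generator $F_j$ commutes with every $x\in U^+_{\Theta_1}$, so
$(F_j\zeta)(x)=\pm\zeta(F_jx)=0$. Hence $D(\Theta_1,\Theta_2)$ is the
inflation of $D(\Theta_1,\Theta_1)$.

For a simple $X\in\cC(L_0)$, the quotient $X/\sum_{j\in J}F_jX$ is the
highest weight line. So $\Hom_{B_0}(X,\kk_\lambda)$ is one-dimensional
if $X\cong X(\lambda)$, and zero otherwise. By \eqref{Frobenius} and
semisimplicity, $D(J,J)\cong X(\lambda)$. Therefore $D(J,\Theta)$ is
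$X(\lambda)$ inflated to $L_{\le0}$. Transitivity gives
$D(\Theta,\Theta)\cong\Ind_{L_{\le0}}^LX(\lambda)=K_\lambda^{(\fl)}$,
and inflating again we get $D(\Theta,\bI')\cong K_\lambda^{(\fp)}$.
\end{proof}

\section{Quantum Bott-Borel-Weil Theorem}\label{BBW}
\subsection{Dolbeault cohomology and Ext groups}
The Dolbeault cohomology of the bundle $\cS(\Xi)$ attached to
$\Xi\in\cC(P)$ is defined in \cite[Section 5.1]{Z04} by means of right
derived functors:
\[
H^{0,k}(G/P,\cS(\Xi))=\mathrm R^k\Ind_P^U(\Xi).
\]
For $V\in\cC(B)$ we abbreviate $H_P^k(V)=\mathrm R^k\Ind_B^P(V)$, which
is understood to be zero for $k<0$.

Suppose that $H_P^k(V)=0$ for all $k>0$. Then $\Ind_B^P$ carries an
injective resolution of $V$ to an injective resolution of $H_P^0(V)$.
By transitivity, for every parabolic $P'\supseteq P$ and all $k$,
\begin{equation}\label{stages}
H_{P'}^k(V)\cong\mathrm R^k\Ind_P^{P'}\bigl(H_P^0(V)\bigr).
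\end{equation}

The following formula is the source of all our vanishing results.

\begin{proposition}\label{key}
Let $X\in\cC(L_0)$ be finite dimensional, and put
$\tilde X=L_{\ge0}\otimes_{L_0}X$. For all $V\in\cC(B)$ and $k\ge0$,
\[
\Hom_{L_0}\bigl(X,H_P^k(V)\bigr)\cong\Ext^k_{B_0}(\tilde X,V).
\]
In particular, $H_P^k(V)=0$ for $k>N$.
\end{proposition}
\begin{proof}
Let $Y$ be spanned by the PBW monomials in the $E_{-\beta}$ with
$\beta\in\Phi^+_{\bI'}\setminus\Phi_J^+$. By Theorem \ref{PBW},
multiplication identifies $B$ with $Y\otimes B_0$ and $P$ with
$Y\otimes L_{\ge0}$. Hence
\[
M:=P\otimes_{L_0}X=P\otimes_{L_{\ge0}}\tilde X\cong B\otimes_{B_0}\tilde X
\]
as $B$-modules, both sides being $Y\otimes\tilde X$.

We check that $M\in\cC(P)$. Ordering the odd root vectors of
$U_\Theta^+$ first shows that $L_{\ge0}=U_\Theta^+TU_J^-$ is a finitely
generated right $L_0$-module, so $\tilde X$ is a finite dimensional
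weight module. The root vectors occurring in $Y$ have
$h_\Theta$-degree $\le0$, and those of degree $0$ are odd. So the
$h_\Theta$-homogeneous components of the weight module $M$ are finite
dimensional. They are $L$-stable, which proves the assertion.

We may therefore apply \eqref{Frobenius} to $M$. For $I\in\cC(B)$ we
obtain natural isomorphisms
\begin{align*}
\Hom_{L_0}(X,\Ind_B^PI)&\cong\Hom_P(M,\Ind_B^PI)\\
&\cong\Hom_B(M,I)\cong\Hom_{B_0}(\tilde X,I).
\end{align*}
Let $I$ run through an injective resolution of $V$, and take
cohomology. On the left, $\Hom_{L_0}(X,-)$ is exact by Theorem
\ref{even}(1). On the right, the resolution remains injective in
$\cC(B_0)$, because restriction has the exact left adjoint
$B\otimes_{B_0}-=Y\otimes-$. This gives the formula.

As $H_P^k(V)$ is a sum of finite dimensional simple $L_0$-modules, the
last statement now follows from Lemma \ref{syzygy}.
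\end{proof}

\subsection{Computing the cohomology}
\subsubsection{Induction from the Borel subalgebra}
Fix $i\in J$ and $\lambda\in\fh^*_\Z$ with
$d:=\langle\lambda+\rho,\alpha_i^\vee\rangle\ge0$. Then
$s_i\cdot\lambda=\lambda-d\alpha_i$. Let $S(\lambda)$ have an even basis
$v_0,\dots,v_d$, where $v_r$ has weight $\lambda-r\alpha_i$, and set
\[
F_iv_r=v_{r+1}\quad(r<d),\qquad F_iv_d=0,\qquad F_jv_r=0\quad(j\ne i).
\]
This is a $B$-module, since the $h_{\{i\}}$-grading makes
$\kk[F_i]\,T$ a quotient algebra of $B$.

\begin{lemma}\label{string}
$H_P^k(S(\lambda))=0$ for all $k$.
\end{lemma}
\begin{proof}
By \eqref{stages}, it suffices to treat $\Theta=\{i\}$. Then
$\tilde X=X$ in Proposition \ref{key}, and $\cC(B_0)$ consists of the
graded $\kk[F_i]$-modules. We have to show that
$\Ext^k_{B_0}(X,S(\lambda))=0$ for all $k$ and all simple
$X\in\cC(L_0)$. For odd $X$ this holds by parity, so let $X=X(\nu)$ and
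$e=\langle\nu+\rho,\alpha_i^\vee\rangle$. By Theorem \ref{even}(1)
there is a free resolution
\[
0\to\kk[F_i]\xrightarrow{\ F_i^e\ }\kk[F_i]\to X(\nu)\to0,
\]
with generators of weights $s_i\cdot\nu$ and $\nu$. The only $\Ext$
groups to consider are thus the kernel and cokernel of
\[
F_i^e:\ S(\lambda)_\nu\to S(\lambda)_{s_i\cdot\nu}.
\]
The dot action of $s_i$ exchanges the weights of $v_r$ and $v_{d-r}$.
So either both weight spaces are zero, or they are spanned by some
$v_r$ and $v_{d-r}=F_i^ev_r$. In both cases the map is bijective.
\end{proof}

\begin{lemma}\label{reflection}
$H_P^k(\kk_\lambda)\cong H_P^{k+1}(\kk_{s_i\cdot\lambda})$ for all
$k\in\Z$. If $d=0$, both sides vanish.
\end{lemma}
\begin{proof}
If $d=0$, then $\kk_\lambda=\kk_{s_i\cdot\lambda}=S(\lambda)$ and Lemma
\ref{string} applies. Otherwise let $S'$ be the span of
$v_1,\dots,v_d$. There are exact sequences
\[
0\to S'\to S(\lambda)\to\kk_\lambda\to0,\qquad
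0\to\kk_{s_i\cdot\lambda}\to S'\to S''\to0,
\]
where $S''=0$ if $d=1$ and $S''=S(\lambda-\alpha_i)$ if $d\ge2$. By
Lemma \ref{string}, their long exact sequences give
$H_P^k(\kk_\lambda)\cong H_P^{k+1}(S')\cong
H_P^{k+1}(\kk_{s_i\cdot\lambda})$.
\end{proof}

\begin{proposition}\label{Borel}
Let $\mu\in\fh^*_\Z$ satisfy
$\langle\mu+\rho,\alpha_i^\vee\rangle\ge0$ for all $i\in J$, and let
$w\in W_J$. Then
\[
H_P^k(\kk_{w\cdot\mu})\cong
\begin{cases}
K_\mu^{(\fp)},&\text{if $\mu$ is $\fl$-dominant and $k=|w|$},\\
0,&\text{otherwise}.
\end{cases}
\]
\end{proposition}
\begin{proof}
If $i\in J$ and $|s_iw|>|w|$, then $w^{-1}\alpha_i\in\Phi_J^+$, and so
$\langle w\cdot\mu+\rho,\alpha_i^\vee\rangle\ge0$. Lemma
\ref{reflection} and induction on $|w|$ now give
\begin{equation}\label{shift}
H_P^k(\kk_\mu)\cong H_P^{k+|w|}(\kk_{w\cdot\mu}),
\qquad k\in\Z,\ w\in W_J.
\end{equation}
It remains to find the left hand side. Take for $w$ the longest
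element, of length $N$. For $k>0$ the right hand side of \eqref{shift}
is zero by Proposition \ref{key}. For $k=0$ and $\fl$-dominant $\mu$,
the left hand side is $K_\mu^{(\fp)}$ by Lemma \ref{zero}. If $\mu$ is
not $\fl$-dominant, then $\langle\mu+\rho,\alpha_i^\vee\rangle=0$ for
some $i\in J$, and the left hand side is zero by Lemma
\ref{reflection}.
\end{proof}

\subsubsection{Induction from a general parabolic}
Two applications of Proposition \ref{Borel} now give Zhang's theorems.

\begin{theorem}[{\cite[Theorem 5.3]{Z04}}]\label{general}
Let $P\supseteq B$ be any parabolic quantum sub-superalgebra of $U$,
with Levi factor $\U_q(\fl)$, and let $\lambda\in\fh^*_\Z$ be
$\fl$-dominant.
\begin{enumerate}
\item For $\fg$-regular $\lambda$, exactly one $w\in W$ makes
$\mu=w\cdot\lambda$ a $\fg$-dominant weight, and as $U$-modules
\[
H^{0,k}(G/P,\cS(K_\lambda^{(\fp)}))\cong
\begin{cases}K_\mu^{(\fg)},&k=|w|,\\0,&k\ne|w|.\end{cases}
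\]
\item For all other $\lambda$, the cohomology is zero in every degree.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{Borel}, $H_P^0(\kk_\lambda)\cong K_\lambda^{(\fp)}$
and $H_P^k(\kk_\lambda)=0$ for $k>0$. Hence \eqref{stages} gives
\[
H^{0,k}(G/P,\cS(K_\lambda^{(\fp)}))\cong H_U^k(\kk_\lambda).
\]
Choose $w\in W$ so that $\mu=w\cdot\lambda$ satisfies
$\langle\mu+\rho,\alpha_i^\vee\rangle\ge0$ for all $i\ne m$. The weight
$\lambda$ is $\fg$-regular precisely when all these inequalities are
strict, that is, when $\mu$ is $\fg$-dominant. In that case $w$ is
unique. Now apply Proposition \ref{Borel} with $\Theta=\bI'$ to
$\lambda=w^{-1}\cdot\mu$, noting that $|w^{-1}|=|w|$.
\end{proof}

\begin{corollary}[{\cite[Theorem 5.2]{Z04}}]\label{irreducible}
Suppose that the Levi factor $L$ is purely even. Let $\Xi$ be a finite
dimensional irreducible $P$-module with $L$-highest weight
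$\lambda\in\fh^*_\Z$, its parity chosen so that the highest weight
vector is even. Then Theorem \ref{general} holds with $\Xi$ in place of
$K_\lambda^{(\fp)}$.
\end{corollary}
\begin{proof}
Here $m\notin\Theta$, so $L=L_{\le0}=L_0$ and
$K_\lambda^{(\fl)}=X(\lambda)$. Being generated by a weight vector,
$\Xi$ is a weight module. Its component of lowest $h_\Theta$-degree is
$L$-stable and is killed by the $F_j$ with $j\notin\Theta$, so it is
all of $\Xi$. Thus $\Xi$ is inflated from a simple $L$-module, and
$\Xi\cong K_\lambda^{(\fp)}$.
\end{proof}

\end{document}
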